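\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singularities of the affine mean curvature flow]
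{Finite-time singularities of the affine mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, motivated by the long-time existence theorems of Andrews~\cite{And99} and of Jiang, Pan and Zhang~\cite{JPZ26} for fourth-order affine flows of convex curves, we study the gradient flow of the affine surface area in $\R^{n+1}$. For every $n\ge15$ we find smooth, closed, uniformly convex, origin-symmetric hypersurfaces, arbitrarily $C^1$-close to a round sphere, whose evolution becomes singular in finite time. The Gauss curvature drops to zero, and the affine mean curvature blows up like $(T-t)^{-1/2}$. The singularities are modelled on new self-similar solutions, which we construct without computer assistance.
\end{abstract}

\subjclass[2020]{53A15, 53E40, 35K59, 35B44, 35C06}
\keywords{equi-affine geometry; affine mean curvature flow; higher-order curvature flow; self-similar solution; finite-time singularity}

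\maketitle

\section{Introduction}
In this paper, we show that the gradient flow of the affine surface area does not keep convex hypersurfaces smooth when the dimension is large. For curvature flows of closed hypersurfaces, convexity is usually the hypothesis that guarantees convergence. Huisken \cite{Hui84,Hui87} proved that the rescaled mean curvature flow and the volume-preserving mean curvature flow turn convex hypersurfaces into round spheres. Guan and Li \cite{GL15} reached the same conclusion for a locally constrained flow of star-shaped hypersurfaces. None of these theorems requires an upper bound on the dimension or closeness to a sphere.

Equi-affine geometry deals with the properties that are invariant under volume-preserving affine maps (see \cite{NS94}). Let $M\subset\R^{n+1}$ be a smooth closed hypersurface which is uniformly convex, meaning that its principal curvatures are positive. If $K$ is its Gauss curvature, its affine surface area is
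\[
\mathcal A(M)=\int_M K^{\frac1{n+2}}\,dS .
\]
For a given enclosed volume, $\mathcal A$ is largest on ellipsoids. We write $\cN$ for the inward affine normal and $\cH$ for the affine mean curvature, normalized so that $\cH=1$ on the unit sphere. The function $\cH$ is the Euler--Lagrange operator of $\mathcal A$ \cite{Cal82}, and it has order four. For $n=1$ it is the equi-affine curvature.

Second-order affine flows behave as well as their Euclidean counterparts. Motion by the affine normal contracts convex curves to elliptical points, by Sapiro and Tannenbaum \cite{ST94}, and Andrews \cite{And96} proved the same in all dimensions. Centro-affine versions were treated by Ivaki and Stancu \cite{IS13}. In the fourth-order case there are two global theorems for curves. Andrews \cite{And99} proved that the gradient flow of the affine length, started from any smooth strictly convex closed curve, exists for all time and approaches an expanding ellipse. Recently Jiang, Pan and Zhang \cite{JPZ26} introduced the Guan--Li type flow with velocity $(1-\sigma\cH)\cN$, where $\sigma$ is the affine support function. They proved that it takes every origin-symmetric strictly convex curve to a circle, modulo $\mathrm{SL}(2)$. Neither theorem has a smallness assumption, and in both strict convexity is preserved although there is no maximum principle.

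This raises the question whether such regularity comes from affine invariance or from low dimension. We address it for the basic flow of the subject, the \emph{affine mean curvature flow}
\begin{equation}\label{main-flow}
\left\{
\begin{aligned}
&\frac{\partial X}{\partial t}=-\cH\,\cN,\\
&X(\cdot,0)=X_0,
\end{aligned}
\right.
\end{equation}
where $X_0:S^n\to\R^{n+1}$ parametrizes a uniformly convex hypersurface $M_0$. We put $M_t=X(S^n,t)$.

\begin{rem}
Up to a constant factor, \eqref{main-flow} is the direction of steepest increase of $\mathcal A$ for the $L^2$ metric defined by the affine area element. For $n=1$ it is the flow of \cite{And99}. Ellipsoids expand homothetically. Rescaling to constant volume does not affect the singularities found below.
\end{rem}

For Euclidean fourth-order flows such as surface diffusion, loss of convexity is well known \cite{GI99}. Those equations remain regular where a principal curvature vanishes, so it suffices to look at a solution near a weakly convex initial datum. That argument is not available for \eqref{main-flow}, whose coefficients blow up as $K\to0$. For curves this degeneracy prevents the loss of convexity. To lose convexity under \eqref{main-flow}, a solution has to form a true singularity. To our knowledge no example of this was known.

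Our main theorem provides such examples in all dimensions from fifteen on.

\begin{thm}\label{A}
Let $n\ge15$. There is a smooth, closed, uniformly convex, origin-symmetric hypersurface $M_0\subset\R^{n+1}$ for which the maximal existence time $T$ of \eqref{main-flow} is finite. The solution has the following properties.
\begin{itemize}
\item[(i)] $C^{-1}(T-t)^{-1/2}\le\max_{M_t}|\cH|\le C(T-t)^{-1/2}$ for some constant $C$.
\item[(ii)] As $t\to T$, $M_t$ converges in $C^4$ to a closed convex hypersurface. The Gauss curvature of the limit vanishes exactly on a round sphere of dimension $n-m$, where $m$ is the integer of Proposition~\ref{choice}. For $n\le31$ we have $m=n$, and this sphere is a pair of points.
\end{itemize}
Moreover, $M_0$ can be chosen arbitrarily $C^1$-close to the unit sphere.
\end{thm}

Thus Andrews' theorem fails in high dimensions, even with the symmetry assumed in \cite{JPZ26}. The singularities are modelled on the following shrinking solutions.

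\begin{thm}\label{B}
Let $n\ge15$, and let $m$ be as above. There are infinitely many smooth radial functions $U:\R^m\to(0,\infty)$ with $D^2U>0$, no two of them related by dilations of the variable and of the values, with the following property. For some $\alpha>4$ and $\ell>0$, the quotient $U(x)/|x|^\alpha$ has a positive limit at infinity, and the entire graphs
\[
x_{n+1}=(-t)^{\alpha/\ell}\,U\bigl((-t)^{-1/\ell}x\bigr)+\tfrac12|x'|^2,
\qquad (x,x')\in\R^m\times\R^{n-m},\quad t<0,
\]
move by \eqref{main-flow}, up to reparametrization.
\end{thm}

The starting point of the proof is a singular translating solution $C|x|^{\alpha_*}-t$. We show that the smooth radial translating solution is asymptotic to it, and that for a suitable $m$ it oscillates around it. Each oscillation of large order produces a shrinking solution. Matching near a singular solution with complex exponents is a known source of shrinkers for second-order flows; see Ilmanen \cite{Ilm95} and Biernat and Bizo\'n \cite{BB11}. Here two growing modes have to be removed instead of one, and the exponent $\alpha$ is a second unknown.

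The closest earlier result is the finite-time singularity of the Calabi flow on $\mathbb{CP}^{10}$ in \cite{OAI26}. There a shrinking profile is obtained by a computer-certified shooting argument and is then glued into a compact manifold. We follow this two-step plan. We also take from \cite{OAI26} the observation that no stability of the profile is needed, because the initial datum may be chosen last. For the linear theory we use Taubes' method for periodic ends \cite{Tau87}.

We make no claim for $2\le n\le14$. Our proof also covers the velocity $\sigma^{-1}(1-\sigma\cH)\cN$, but not the velocity $(1-\sigma\cH)\cN$ itself. See the remarks at the end of the paper.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the equation for graphs and the facts from parabolic theory that we need. In Section~\ref{sec:basic} we write the profile equation as an autonomous system and choose $m$. The translating profile is analyzed in Section~\ref{sec:translator}, and Theorem~\ref{B} is proved in Section~\ref{sec:shrinker}. Section~\ref{sec:linear} gives the linear estimates, which are used in Section~\ref{sec:proof} to prove Theorem~\ref{A}.

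\section{Preliminaries}\label{sec:prelim}
Put $\theta=1/(n+2)$, and let $\mathbf n$ be the inner unit normal. We use the classical formulas \cite{Cal82,NS94}
\begin{equation}\label{first-var}
\langle\cN,\mathbf n\rangle=K^\theta,\qquad
\delta\mathcal A=-n(n+1)\theta\int_M\cH\,\langle\delta X,\mathbf n\rangle\,dS .
\end{equation}
From now on we multiply the velocity in \eqref{main-flow} by $n(n+1)$, which only rescales time. By \eqref{first-var}, the graph of a convex function $u$ then moves by
\begin{equation}\label{graph}
u_t=\phi\,\partial_{ij}(\phi u^{ij})
=-(1-\theta)\phi^2u^{ij}u^{kl}u_{ijkl}+B(D^2u,D^3u).
\end{equation}
Here $\phi=(\det D^2u)^\theta$, $(u^{ij})=(D^2u)^{-1}$, and $B$ is smooth where $D^2u>0$. So the flow is quasilinear and parabolic, and smooth uniformly convex solutions exist for a short time and are unique.

\subsection{Symmetric hypersurfaces}
Let $m\le n$ and $k=n-m$. Write $\R^{n+1}=\R^m\times\R^{k+1}$ and $G=O(m)\times O(k+1)$. Consider hypersurfaces of the form
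\begin{equation}\label{chart}
\bigl\{(x,(1-u(x))\omega):\ \omega\in S^k\bigr\},
\end{equation}
where $u<1$ is defined on a ball in $\R^m$ and $D^2u>0$. Their Gauss curvature is
\[
K=(1-u)^{-k}(1+|Du|^2)^{-\frac{n+2}2}\det D^2u,
\]
and their affine area is $|S^k|\int(1-u)^{k(1-\theta)}(\det D^2u)^\theta dx$. For $\tau\ge0$ define
\begin{gather*}
\cG_\tau[u]=\frac{\phi}{(1-\tau u)^{k}}\,\partial_{ij}\bigl((1-\tau u)^k\phi\,u^{ij}\bigr)-\frac{\tau k(n+1)\phi^2}{1-\tau u},\\
\phi=\bigl((1-\tau u)^{-k}\det D^2u\bigr)^\theta .
\end{gather*}
By \eqref{first-var}, the hypersurface \eqref{chart} has $n(n+1)\cH=-\cG_1[u]/\phi$, and the flow becomes $u_t=\cG_1[u]$.

The model equation $u_t=\cG_0[u]$ is \eqref{graph} in $m$ variables, with $\theta$ still equal to $1/(n+2)$. If $u$ solves it, then $u+\frac12|x'|^2$ solves \eqref{graph} in $n$ variables. Given $\alpha$, set
\[
\ell=2\alpha-2m\theta(\alpha-2).
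\]
Then for $L>0$,
\begin{equation}\label{scaling}
\cG_\tau\bigl[L^\alpha u(\cdot/L)\bigr]=L^{\alpha-\ell}\,\cG_{\tau L^\alpha}[u](\cdot/L).
\end{equation}

\subsection{Parabolic theory}
Fix $p>n+4$. The space $W^{4,1}_p$ consists of the functions with four space derivatives and one time derivative in $L^p$. The next two statements are standard \cite{Eid69,Sol65}.

\begin{prop}\label{Lp}
Let $\cP$ be a uniformly parabolic operator of order four on a finite time interval, over a closed manifold or over $\R^m$, whose coefficients have bounded derivatives of all orders. Then $\cP$ is an isomorphism from the functions in $W^{4,1}_p$ with zero initial value onto $L^p$. Local distribution solutions of $\cP v=0$ are smooth.
\end{prop}

\begin{prop}\label{regularity}
On a cylinder of space dimension at most $n$, the space derivatives of order at most three of a $W^{4,1}_p$ function are H\"older continuous. Consequently, a $W^{4,1}_p$ solution of a uniformly parabolic quasilinear equation, with coefficients depending smoothly on $(x,t)$ and on these derivatives, is smooth away from the parabolic boundary. Its derivatives satisfy interior estimates up to the final time.
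\end{prop}

\section{Basic properties of the profile equation}\label{sec:basic}
Throughout, $m$ is an integer with $n+4<2m\le2n$. Let $r=|x|$ and $\varepsilon,\ell>0$. By \eqref{scaling}, a radial solution of
\begin{equation}\label{profile}
\cG_0[U]=\varepsilon(rU'-\alpha U)
\end{equation}
gives the solution
\begin{equation}\label{u0}
u_0(x,t)=L^\alpha U(x/L),\qquad L=(-\varepsilon\ell t)^{1/\ell},\quad t<0,
\end{equation}
of the model equation. Put
\[
\beta=\alpha-1,\qquad w=(\det D^2U)^{\theta-1},\qquad Q=(U')^{m-1}w',\qquad V=\cG_0[U].
\]
The matrix $\phi(D^2U)^{-1}$ is $w$ times the cofactor matrix of $D^2U$, which is divergence free. Hence $V=\phi\,r^{1-m}Q'$. We shall solve
\begin{equation}\label{profile2}
V'=\varepsilon(rU''-\beta U'),\qquad w(0)=1,\qquad V(0)=-1 .
\end{equation}
For $\varepsilon>0$ this gives \eqref{profile} if we take $U(0)=1/(\varepsilon\alpha)$. For $\varepsilon=0$ it says that $U-t$ is a translating solution, and $\beta$ plays no role.

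\begin{lem}\label{local}
For $(\varepsilon,\beta)$ in a bounded set, \eqref{profile2} has an analytic radial solution on a fixed small ball. It depends continuously on $(\varepsilon,\beta)$, and $w=1-r^2/(2m)+O(r^4)$.
\end{lem}

\begin{proof}
The problem is equivalent to the system
\begin{align*}
(U')^m&=m\int_0^r t^{m-1}w^{-\frac1{1-\theta}}dt,&
V&=-1+\varepsilon\Bigl(rU'-\alpha\int_0^rU'\,dt\Bigr),\\
Q&=\int_0^r t^{m-1}Vw^{\frac\theta{1-\theta}}dt,&
w&=1+\int_0^r(U')^{1-m}Q\,dt .
\end{align*}
Read in this order, the equations define a map $w\mapsto\tilde w$ on the even holomorphic functions on $\{|r|<r_0\}$ with $|w-1|\le\frac1{10}$. Both $\tilde w-1$ and the Lipschitz constant of the map are $O(r_0^2)$. So it is a contraction for small $r_0$. The expansion follows from the last two equations.
\end{proof}

We use the variable $s=m\log r$, write a dot for $d/ds$, and set
\[
q=\frac{rU''}{U'},\qquad y=-\frac{rw'}{(1-\theta)mw},\qquad z=\frac{rQ'}{mQ},\qquad
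c=\frac{\varepsilon(rU')^2}{(1-\theta)m^3\phi^2}.
\]
Then
\[
\det D^2U=q\Bigl(\frac{U'}r\Bigr)^m,\qquad
y=-\frac{rQ}{(1-\theta)mw(U')^{m-1}},\qquad z=\frac{r^mV}{m\phi Q}.
\]
Taking logarithmic derivatives of these identities and of $c$, we find
\begin{equation}\label{system}
\begin{aligned}
\dot q&=q(1+y-q),\\
\dot y&=y\Bigl(\frac1m-\frac{m-1}mq+(1-\theta)y+z\Bigr),\\
\dot z&=z(1-\theta y-z)-c\,\frac qy\,(q-\beta),\\
\dot c&=gc,\qquad g=\frac2m(1+q-m\theta y).
\end{aligned}
\end{equation}
We write $\bx=(q,y,z)$, and $\dot\bx=F(\bx)$ for the first three equations with $c=0$. The derivatives of $\log U'$, $\log w$ and $\log|Q|$ with respect to $s$ are $q/m$, $-(1-\theta)y$ and $z$. Hence $U$ continues, with $D^2U>0$, as long as $\bx$ stays in a compact part of the open positive octant.

By Lemma~\ref{local}, $y$ is asymptotic to a positive multiple of $r^2$. Together with the first equation this gives, as $s\to-\infty$,
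\begin{equation}\label{start}
\bx\to(1,0,1),\qquad y>0,\qquad q-1\sim\frac{m}{m+2}\,y,\qquad \frac{\dot q}q\sim\frac2{m+2}\,y .
\end{equation}

\subsection{The singular translating solution}
We introduce the constants
\begin{gather*}
j=2m-n-2,\qquad \lambda=\frac2j,\qquad \gamma=2\theta-\frac1m,\qquad
\xi_*=\frac{2(n+2)}j,\qquad q_*=1+\xi_*,\\
a=\theta\sqrt{n+3},\qquad b=\theta\sqrt{n+4}.
\end{gather*}
They satisfy $0<\lambda<1$, $0<\gamma<\theta$, and
\[
\theta\xi_*=\lambda,\quad \gamma\xi_*=\frac2m,\quad \frac{q_*}m=2\lambda-\frac1m,\quad
a^2=\theta(1+\theta),\quad b^2=a^2+\theta^2 .
\]
The field $F$ vanishes at
\[
\bx_*=(q_*,\xi_*,1-\lambda),\qquad\text{and}\qquad g(\bx_*)=2\lambda .
\]
This equilibrium represents the translating solution $C|x|^{\alpha_*}-t$ with $\alpha_*=1+q_*=4m/j>4$. For $\alpha=\alpha_*$ we have $\ell=\alpha_*$.

In the affine coordinates
\[
\xi=q-1,\qquad \rho=1+y-q,\qquad e=z+\theta\xi-1
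\]
we have $y=\xi+\rho$, the point $\bx_*$ is $(\xi_*,0,0)$, and $\dot\bx=F(\bx)$ reads
\begin{equation}\label{translator}
\begin{aligned}
\dot\xi&=(1+\xi)\rho,\\
\dot\rho&=-(1-\rho)\rho+(\xi+\rho)\bigl(\gamma(\xi_*-\xi)-\theta\rho+e\bigr),\\
\dot e&=-(1-\theta\xi+\theta\rho+e)\,e+a^2\xi\rho .
\end{aligned}
\end{equation}
From this, the characteristic polynomial of $J=DF(\bx_*)$ is
\begin{gather*}
\chi(\mu)=\mu^3+2\mu^2+A_1\mu+A_0,\\
A_1=1-b^2\xi_*^2+\frac{2q_*}m,\qquad A_0=\frac{2q_*}m(1-\lambda).
\end{gather*}

\begin{defn}
We call $m\ge15$ \emph{admissible} if
\begin{equation}\label{adm1}
A_1^2<6A_0
\end{equation}
and there is $\nu\in(0,1)$ with the following two properties. First,
\begin{equation}\label{adm2}
m^2\nu(1-\nu)\Bigl(\gamma-\frac{a^2\nu}{1-\lambda}\Bigr)\ge1 .
\end{equation}
Second, the numbers
\[
R=\nu\Bigl(1+\frac{a^2\xi_*^2}{(1-\lambda)^2}\Bigr)^{1/2},\qquad
\delta=\frac R{\xi_*}\Bigl(\frac{mq_*}2\Bigr)^{1/2}
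\]
satisfy $R\le\frac14$, $\delta\le\frac12$ and
\begin{equation}\label{adm3}
b^2\bigl((1+\delta)\xi_*+R\bigr)^2+R(1+bR)<1 .
\end{equation}
\end{defn}

\begin{lem}\label{eigen}
If $m$ is admissible, then $J$ has a real eigenvalue $\mu_0$ and non-real eigenvalues $\mu_+$ and $\mu_-=\bar\mu_+$, with $\im\mu_+>0$ and $\mu_0<-1<\re\mu_\pm<0$.
\end{lem}

\begin{proof}
If all roots were real, Newton's inequality would give $A_1^2\ge6A_0$. By \eqref{adm3} we have $b\xi_*<1$, so $A_1>A_0>0$ and $\chi(-2)=A_0-2A_1<0$. On the other hand,
\[
\chi(-1)=(n+4)\lambda^2-2\lambda q_*/m>n\lambda^2>0 .
\]
Hence $-2<\mu_0<-1$. The roots add up to $-2$, so $-\frac12<\re\mu_\pm<0$.
\end{proof}

\begin{prop}\label{choice}
For $15\le n\le31$, the value $m=n$ is admissible. For $n\ge32$, let $j$ be the least positive integer of the same parity as $n$ with $j-\frac52\sqrt j\ge2\sqrt{n+4}$. Then $m=(n+j+2)/2$ is admissible.
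\end{prop}

\begin{proof}
Suppose first that $15\le n=m\le31$. Then
\[
0<A_1=1+\frac{2(n^2-12n-4)}{n(n-2)^2}<1+\frac2n,\qquad
A_0=\frac{2(3n+2)(n-4)}{n(n-2)^2}\ge\frac6n .
\]
Since $(1+2/n)^2<36/n$, we get \eqref{adm1}. Take $\nu=9/(5n)$. By monotonicity in $n$, the following bounds need only be checked at $n=15$:
\begin{gather*}
n\gamma=\frac{n-2}{n+2}>0.7647,\qquad
\frac{a^2}{1-\lambda}=\frac{(n+3)(n-2)}{(n+2)^2(n-4)}<0.0737,\\
\frac{a^2\xi_*^2}{(1-\lambda)^2}=\frac{4(n+3)}{(n-4)^2}\le\frac{72}{121},\qquad
\xi_*\le\frac{34}{13},\qquad b^2<0.0658 .
\end{gather*}
The left side of \eqref{adm2} is therefore at least
\[
1.8\cdot0.88\cdot(0.7647-1.8\cdot0.0737)>1.001 .
\]
Next, $R\le2.274/n<0.152$ and $\delta\xi_*\le2.274\sqrt{47/390}<0.79$. As $\xi_*>2$, we have $\delta<\frac12$. The left side of \eqref{adm3} is at most
\[
0.0658\cdot3.56^2+0.152\cdot1.04<0.993 .
\]

Now let $n\ge32$. Since $2\sqrt{n+4}\ge12$, we have $j\ge25$. The integer $n-2$ satisfies the defining inequality, so $j\le n-2$ and $j+2\le m\le n$. Put $\eta=j^{-1/2}\le\frac15$, so that $\lambda=2\eta^2$. We have $b\xi_*=2\sqrt{n+4}/j$, and the minimality of $j$ gives
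\[
1-\tfrac52\eta-2\eta^2<b\xi_*\le1-\tfrac52\eta\le1-\lambda .
\]
Also $6\eta^2\le2q_*/m\le8\eta^2$. Therefore
\[
0<A_1\le5\eta+\tfrac{23}4\eta^2-10\eta^3\le\tfrac{23}4\eta,\qquad
6A_0\ge36\cdot\tfrac{23}{25}\,\eta^2>\bigl(\tfrac{23}4\eta\bigr)^2,
\]
which is \eqref{adm1}. Take $\nu=\xi_*/m\le4\eta^2$. The left side of \eqref{adm2} equals
\[
(1-\nu)\Bigl(2-\frac{a^2\xi_*^2}{1-\lambda}\Bigr)\ge(1-4\eta^2)\bigl(1+\tfrac52\eta\bigr)>1 .
\]
Furthermore $R\le\sqrt2\,\nu\le4\sqrt2\,\eta^2<\frac14$. It follows that $R/\xi_*\le\sqrt2/m\le\frac32\eta^2$ and $\delta\le\sqrt{q_*/m}\le2\eta<\frac12$. Hence
\[
b\bigl((1+\delta)\xi_*+R\bigr)\le\bigl(1-\tfrac52\eta\bigr)\bigl(1+2\eta+\tfrac32\eta^2\bigr)
\le1-\tfrac12\eta-\tfrac72\eta^2\le1-6\eta^2 .
\]
Since $b<\frac15$, we also have $R(1+bR)<6\eta^2$. This proves \eqref{adm3}.
\end{proof}

From now on $m$ is fixed and admissible. We shall use real-linear coordinates $\bd=(d_+,d_0)\in\mathbb C\times\R$ on $\R^3$ in which $J\bd=(\mu_+d_+,\mu_0d_0)$.

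\section{Convergence of the translating profile}\label{sec:translator}
In this section $\bx(s)$ is the solution with $\varepsilon=0$. It solves \eqref{translator} and satisfies \eqref{start}. We prove that it spirals into $\bx_*$. The first step is to follow it until $\xi$ reaches $\xi_*$.

\begin{lem}\label{passage}
We have $\rho>0$ and $e>0$ near $s=-\infty$. Either $\bx(s)\to\bx_*$ as $s\to\infty$, or there is a time $s_1$ at which $\xi=\xi_*$ and $\rho^2+e^2/a^2\le R^2$.
\end{lem}

\begin{proof}
Let $(-\infty,s_1)$ be the maximal interval on which $0<\xi<\xi_*$ and $0<\rho<\nu$. It is nonempty by \eqref{start}, and $\xi$ increases on it. Since $e\to0$ as $s\to-\infty$, the third equation of \eqref{translator} gives
\[
e(s)=\int_{-\infty}^s\exp\Bigl(-\int_{s'}^s(1-\theta\xi+\theta\rho+e)\Bigr)\,a^2\xi\rho\,ds'>0 .
\]
The inner integrand is then at least $1-\lambda$, and so
\begin{equation}\label{e-bound}
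0<e\le\frac{a^2\nu}{1-\lambda}\,\xi\qquad\text{for }s\le s_1 .
\end{equation}

If $s_1=\infty$, the orbit is bounded and $\xi$ has a positive limit. On the limit set $\xi$ is constant, so \eqref{translator} gives in turn $\rho=0$, $e=0$ and $\xi=\xi_*$.

Let $s_1<\infty$. If $\rho(s_1)=0$, then $\dot\rho(s_1)=\xi(\gamma(\xi_*-\xi)+e)>0$, which is impossible. Suppose that $\rho(s_1)=\nu$, and put $\gamma'=\gamma-a^2\nu/(1-\lambda)\in(0,\theta)$. By \eqref{e-bound} and \eqref{adm2}, at $s_1$ we have
\begin{align*}
\dot\rho&\le-\nu(1-\nu)+(\xi+\nu)\Bigl(\frac2m-\gamma'\xi-\theta\nu\Bigr)\\
&<-\nu(1-\nu)+(\xi+\nu)\Bigl(\frac2m-\gamma'(\xi+\nu)\Bigr)
\le-\nu(1-\nu)+\frac1{m^2\gamma'}\le0 .
\end{align*}
This is impossible as well. Hence $\xi(s_1)=\xi_*$, and the claim follows from $0<\rho<\nu$ and \eqref{e-bound}.
\end{proof}

From that time on, the orbit is trapped by a Lyapunov function.

\begin{prop}\label{converge}
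The solution exists for all $s$, and $\bx(s)\to\bx_*$ as $s\to\infty$.
\end{prop}

\begin{proof}
For $\xi\ge0$ define
\[
\mathcal V=\rho^2+\frac{e^2}{a^2}+\Pi(\xi),\qquad
\Pi(\xi)=2\gamma\int_{\xi_*}^\xi\frac{v(v-\xi_*)}{1+v}\,dv\ge0 .
\]
Note that $R^2=2\delta^2\xi_*^2/(mq_*)$. We have
\[
\Pi(0)\ge\frac{2\xi_*^2}{3mq_*}>R^2,\qquad
\Pi(\xi)\ge\frac{2(\xi-\xi_*)^2}{mq_*}\quad\text{for }\xi\ge\xi_* .
\]
Hence the set $\mathcal K=\{\xi\ge0,\ \mathcal V\le R^2\}$ is compact, and $0<\xi\le(1+\delta)\xi_*$ on it. By Lemma~\ref{passage} we may assume that the orbit meets $\mathcal K$.

With $h=\theta\xi-\theta\rho-e$, the equations \eqref{translator} give
\begin{gather*}
\tfrac12\dot{\mathcal V}=-B_1\rho^2+2\xi\rho e-B_2\frac{e^2}{a^2},\\
B_1=1+h-(1-2\theta)\rho+\gamma(\xi-\xi_*),\qquad B_2=1-h .
\end{gather*}
On $\mathcal K$ we have $|\rho|\le R$ and $|\theta\rho+e|\le bR$. Thus
\[
h^2+a^2\xi^2\le(\theta\xi+bR)^2+a^2\xi^2\le b^2(\xi+R)^2<1,
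\]
and $0<B_2\le1+bR$. It follows that
\[
B_1B_2-a^2\xi^2\ge1-b^2(\xi+R)^2-\bigl(R+\gamma(\xi_*-\xi)_+\bigr)(1+bR).
\]
The right side is concave in $\xi$. It is positive at $\xi=(1+\delta)\xi_*$ by \eqref{adm3}. It is positive at $\xi=0$ because $R\le\frac14$, $b<1$ and $\gamma\xi_*\le\frac2{15}$.

So $\dot{\mathcal V}\le-C^{-1}(\rho^2+e^2)$ on a neighborhood of $\mathcal K$, and the orbit never leaves $\mathcal K$. On its limit set $\rho=e=0$, and then $\dot\rho=0$ forces $\xi=\xi_*$.
\end{proof}

It remains to exclude convergence along the real eigendirection. For this we use that the equations for the velocity form a competitive system in the sense of Hirsch \cite{Hir82}.

\begin{prop}\label{spiral}
The vector $\bd=\bx(s)-\bx_*$ satisfies $|d_0|<|d_+|$ for arbitrarily large $s$.
\end{prop}

\begin{proof}
By \eqref{system} and \eqref{start}, the functions $q,y,z$ are positive. The equations
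\[
(q-1)^{\textstyle\cdot}=-q(q-1)+qy,\qquad (1-z)^{\textstyle\cdot}=-z(1-z)+\theta yz
\]
then show that $z<1<q$. The function $\Theta=q-m\theta(y+z)$ tends to $1-m\theta>0$ at $-\infty$. At a zero of $\Theta$ we would have
\[
\dot\Theta=m\theta\Bigl((1-m\theta)z^2+y\Bigl(1-\frac1m-m\theta z\Bigr)\Bigr)>0,
\]
because $m\theta\le m/(m+2)<1-1/m$. Hence $\Theta>0$ for all $s$.

Let $f=\gamma(\xi_*-\xi)-\theta\rho+e$. From \eqref{translator} we compute
\[
\dot\rho=-(1-\rho)\rho+yf,\qquad
\dot f=\frac\Theta m\rho-\theta yf-ze,\qquad
\dot e=\theta(q-z)\rho-ze .
\]
Regard this as a linear system for $(\rho,-f,-e)$. Its off-diagonal coefficients are nonpositive. So if the three components are all positive at some time, they are nonnegative at all earlier times, and likewise for negative components. Since $\rho>0>-e$ near $-\infty$, the three components never have the same strict sign.

Suppose now that $|d_+|\le|d_0|$ for all large $s$. The bounded ratio $\Upsilon=|d_+/d_0|$ satisfies $\dot\Upsilon\ge(\re\mu_+-\mu_0)\Upsilon-o(1)$, so it tends to zero. Thus the direction of $\bd$ tends to that of an eigenvector for $\mu_0$. The quantities $\rho,f,e$ are linear functions of $\bd$. On this eigenvector $\rho\neq0$ and
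\[
\xi_*f=(\mu_0+1)\rho,\qquad(\mu_0+1-\lambda)e=a^2\xi_*\rho .
\]
As $\mu_0<-1$, the numbers $\rho,-f,-e$ have the same strict sign for large $s$. This is a contradiction.
\end{proof}

\section{Self-similar solutions}\label{sec:shrinker}
For small $\varepsilon>0$, the solution of \eqref{system} follows the translating profile into a neighborhood of $\bx_*$, and it stays there until $c$ is of order one. We shall match it with a solution that behaves well as $c\to\infty$.

Near $\bx_*$ we have $g>0$, so $c$ can serve as the independent variable. For $\beta=q_*$ the constant $\bx\equiv\bx_*$ is a solution for all $c$. Let $\mathsf D=c\,\frac d{dc}$. A variation $\bh=(h_1,h_2,h_3)$ of this solution, accompanied by a variation $\mathsf b$ of $\beta$, satisfies
\begin{equation}\label{lin}
2\lambda\,\mathsf D\bh=J\bh-\frac{q_*}{\xi_*}\,c\,(h_1-\mathsf b)\,(0,0,1).
\end{equation}
Here $J_{12}=q_*$, $J_{13}=0$ and $J_{23}=\xi_*$. So the first two equations express $\bh$ in terms of $h_1,\mathsf Dh_1,\mathsf D^2h_1$ with constant coefficients, and the third becomes
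\begin{equation}\label{scalar}
\chi(2\lambda\mathsf D)h_1=-q_*^2\,c\,(h_1-\mathsf b).
\end{equation}

\begin{lem}\label{special}
\begin{itemize}
\item[(i)] For $\mathsf b=0$, equation \eqref{lin} has a real solution $\bh^0$ that decays faster than every power as $c\to\infty$, and such that $c^{-\mu_0/2\lambda}\bh^0$ tends to an eigenvector for $\mu_0$ as $c\to0$.
\item[(ii)] For $\mathsf b=1$, there is exactly one solution $\bh^1$ that is bounded as $c\to0$. Its first component is unbounded as $c\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Define
\[
h^0_1(c)=\frac1{2\pi\mathrm i}\int
\Gamma\Bigl(\zeta+\frac{\mu_0}{2\lambda}\Bigr)\Gamma\Bigl(\zeta+\frac{\mu_+}{2\lambda}\Bigr)\Gamma\Bigl(\zeta+\frac{\mu_-}{2\lambda}\Bigr)
\Bigl(\frac{q_*^2c}{8\lambda^3}\Bigr)^{-\zeta}d\zeta ,
\]
where the integral is over a vertical line to the right of all poles. The integrand decays exponentially on vertical lines, and the functional equation of $\Gamma$ gives \eqref{scalar}. Moving the line to the right shows rapid decay at infinity, for all $\mathsf D$-derivatives as well.

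By Lemma~\ref{eigen}, the rightmost pole is the simple pole at $\zeta=-\mu_0/2\lambda$. Moving the line across it gives $h^0_1=Cc^{\mu_0/2\lambda}(1+o(1))$ as $c\to0$, with $C>0$. The same expansion holds after applying powers of $\mathsf D$. This proves (i).

(ii) All eigenvalues of $J$ have negative real part, so no nonzero solution with $\mathsf b=0$ is bounded as $c\to0$. This gives uniqueness. The series $h^1_1=\sum_{i\ge1}\alpha_ic^i$ solves \eqref{scalar} if
\[
\chi(2\lambda)\alpha_1=q_*^2,\qquad \chi(2\lambda i)\alpha_i=-q_*^2\alpha_{i-1}\quad(i\ge2).
\]
Since $\chi(2\lambda i)\ge(2\lambda i)^3$, we have $|\alpha_i|\le C^i/(i!)^3$. Thus $h^1_1$ is a nonconstant entire function of order at most $\frac13$. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $\frac12$ that is bounded on a ray is constant.
\end{proof}

\begin{lem}\label{outer}
For every $c_0>0$ there is a two-dimensional $C^1$ surface $\Sigma\subset\R^3\times\R$ through $(\bx_*,q_*)$ with the following properties.
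\begin{itemize}
\item[(i)] If $(\bx_0,\beta)\in\Sigma$, the solution with $\bx(c_0)=\bx_0$ stays in a small neighborhood of $\bx_*$ for all $c\ge c_0$, and $q-\beta=O(c^{-2/3})$.
\item[(ii)] The tangent plane of $\Sigma$ at $(\bx_*,q_*)$ contains $(\bh^0(c_0),0)$ and does not contain $(\bh^1(c_0),1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\bx_\beta=(\beta,\beta-1,z_\beta)$, with $z_\beta$ chosen so that the first two components of $F(\bx_\beta)$ vanish. Then $\bx_{q_*}=\bx_*$. Put $\varsigma=c^{1/3}$ and
\[
\bx=\bx_\beta+(\varsigma^{-2}v_1,\ \varsigma^{-1}v_2,\ v_3).
\]
Since $\frac d{d\varsigma}=\frac3{\varsigma g}\frac d{ds}$ and $g$ does not depend on $z$, the system \eqref{system} becomes
\[
\frac{d\bv}{d\varsigma}=\frac3{g(\bx_\beta)}\Bigl(\beta v_2,\ (\beta-1)v_3,\ -\frac{\beta}{\beta-1}v_1\Bigr)+\frac1\varsigma\,E\Bigl(\frac1\varsigma,\bv,\beta\Bigr).
\]
Here $E$ is smooth near $(0,0,q_*)$, and $E(\cdot,0,q_*)=0$. The cube of the matrix in the first term is a negative multiple of the identity. So this matrix has one negative eigenvalue and two eigenvalues with positive real part.

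Let $C_b$ denote the bounded continuous functions on $[\varsigma_1,\infty)$, and $C^1_b$ those whose derivative also lies in $C_b$. For large $\varsigma_1$, the linearization in $\bv$ at $(\bv,\beta)=(0,q_*)$ is a small perturbation of the constant coefficient operator. It therefore maps $C^1_b$ onto $C_b$ and has a one-dimensional kernel. By the implicit function theorem, the solutions $(\bv,\beta)$ near $(0,q_*)$ in $C^1_b\times\R$ form a two-dimensional $C^1$ manifold. Its tangent space consists of all bounded solutions of the linearized equation.

Evaluate these solutions at $\varsigma_1$ and transport the values to $c=c_0$ by the flow of the equation. By uniqueness for ordinary differential equations, a small piece of the image is an embedded surface $\Sigma$, and (i) holds. The variation $(\bh^0,0)$ has bounded $\bv$-components, by its rapid decay. The variation $(\bh^1,1)$ does not, since $h_1^1$ is unbounded. This gives (ii).
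\end{proof}

We now carry out the matching.

\begin{prop}\label{match}
There is a sequence $(\varepsilon_i,\beta_i)\to(0,q_*)$ with $\varepsilon_i>0$ for which the solution $U$ of \eqref{profile2} is entire and has $D^2U>0$. For large $s$ the point $\bx(s)$ stays near $\bx_*$, and $q-\beta_i$ decays exponentially in $s$.
\end{prop}

\begin{proof}
The equilibrium $(\bx_*,0)$ of \eqref{system} has a one-dimensional unstable manifold. It is a graph $\bx=\bx^u(c,\beta)$, smooth in $(c,\beta)$, with $\bx^u(0,\beta)=\bx_*$. We have $\bx^u(c,q_*)=\bx_*$, and $\partial_\beta\bx^u(c,q_*)=\bh^1(c)$ by Lemma~\ref{special}(ii). Along any solution, the difference $\bd=\bx-\bx^u(c,\beta)$ satisfies
\[
\dot\bd=J\bd+O\bigl((|\bd|+c)|\bd|\bigr).
\]
By Lemma~\ref{eigen} there is $\delta_0>0$ such that the following holds while $0\le c\le\delta_0$ and $|\beta-q_*|\le\delta_0$. The set
\[
\mathcal C=\{|d_0|\le|d_+|\le\delta_0,\ d_+\ne0\}
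\]
is forward invariant, and on it
\begin{equation}\label{rotation}
\frac d{ds}\log|d_+|\le\tfrac12\re\mu_+,\qquad
\frac d{ds}\arg d_+\ge\tfrac12\im\mu_+,\qquad \lambda\le g\le3\lambda .
\end{equation}

\emph{The outer condition.} By Lemma~\ref{special}(i), we can fix $c_0\in(0,\delta_0)$ so that the vector $\bh^0(c_0)$ satisfies $|d_+|<|d_0|$. At $c=c_0$ we use $(\bd,\beta)$ as coordinates on $\R^3\times\R$. In these coordinates, Lemma~\ref{outer}(ii) says that $(0,1)$ is not tangent to $\Sigma$, while $(\bh^0(c_0),0)$ is. Hence, near its base point,
\[
\Sigma=\{\Phi(\bd)=0,\ \beta=\mathsf B(\bd)\}.
\]
Here $\Phi$ and $\mathsf B$ are $C^1$ near $0\in\R^3$, $\Phi(0)=0$, $\mathsf B(0)=q_*$, and $D\Phi(0)\ne0$ annihilates $\bh^0(c_0)$. After rotating the coordinate $d_+$ and multiplying $\Phi$ by a constant, we therefore have
\[
D\Phi(0)\bd=\re d_++\varkappa\,d_0\qquad\text{with }|\varkappa|<1 .
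\]
So for small $\bd\in\mathcal C$ with $d_+$ real, $\Phi(\bd)$ has the sign of $d_+$.

\emph{The inner solutions.} By Propositions~\ref{converge} and~\ref{spiral}, the solution with $\varepsilon=0$ lies in the interior of $\mathcal C$ at some time $s_0$. By continuity the same is true for all small $\varepsilon>0$ and all $|\beta-q_*|\le\delta_0$, and $0<c(s_0)\le C\varepsilon$. These solutions remain in $\mathcal C$ until $c=c_0$. This takes a time at least $(3\lambda)^{-1}\log(c_0/C\varepsilon)$.

Let $\bd(\varepsilon,\beta)$ be the value of $\bd$ at $c=c_0$. Let $\vartheta(\varepsilon,\beta)$ be the argument of its component $d_+$, continued along the orbit from a fixed branch at $s_0$. Both depend continuously on $(\varepsilon,\beta)$. By \eqref{rotation},
\[
\bd(\varepsilon,\beta)\to0,\qquad \vartheta(\varepsilon,\beta)\to+\infty\qquad\text{as }\varepsilon\to0,
\]
uniformly in $\beta$.

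\emph{Intersection.} Let $\varepsilon''$ be arbitrarily small. Choose $\varepsilon'\in(0,\varepsilon'')$ so that
\[
\min_\beta\vartheta(\varepsilon',\beta)>\max_\beta\vartheta(\varepsilon'',\beta)+2\pi .
\]
On the rectangle $[\varepsilon',\varepsilon'']\times[q_*-\delta_0,q_*+\delta_0]$, the function $\beta-\mathsf B(\bd(\varepsilon,\beta))$ is negative on the lower side and positive on the upper side. Its zero set therefore contains a connected set $\mathcal Z$ that meets both remaining sides \cite{Bro60}.

On $\mathcal Z$ the angle $\vartheta$ takes every value in an interval of length $2\pi$. So $\Phi(\bd)$ takes both signs on $\mathcal Z$, and it vanishes at some point of $\mathcal Z$. At that point the solution from the origin meets $\Sigma$. By Lemma~\ref{outer}(i) it stays near $\bx_*$ for all later times, and $q-\beta=O(c^{-2/3})$, while $c$ grows exponentially in $s$. Finally, $\beta=\mathsf B(\bd)\to q_*$ as $\varepsilon''\to0$.
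\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take the solutions of Proposition~\ref{match} with $U(0)=1/(\varepsilon_i\alpha)$, and with $i$ so large that $\alpha=\beta_i+1>4$ and $\ell>0$. They solve \eqref{profile}. Since $\frac d{ds}\log U'=q/m$ and $q-\beta_i$ is integrable at $+\infty$, the quotient $U'/r^{\beta_i}$ has a positive limit. The function \eqref{u0} is the required solution; constant factors in time are absorbed by a dilation of $U$. The normalization in \eqref{profile2} fixes both dilations, and $U$ determines $\varepsilon$. So different values of $\varepsilon_i$ give inequivalent profiles.
\end{proof}

\section{Linear estimates}\label{sec:linear}
Fix one of these profiles, and let $u_0$ be the solution \eqref{u0}. Set
\[
\Omega=\bigl(\R^m\times(-\infty,0]\bigr)\setminus\{(0,0)\},
\]
and define $\varrho>0$ on $\Omega$ by $|x|^2\varrho^{-2}+|t|\varrho^{-\ell}=1$. This function is smooth, and $\varrho(Lx,L^\ell t)=L\varrho(x,t)$. The symbol $\partial^I$ always denotes derivatives in space.

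\begin{lem}\label{u0-smooth}
The function $u_0$ extends smoothly to $\Omega$, with $u_0(x,0)=C_0|x|^\alpha$ for some $C_0>0$. Moreover,
\begin{equation}\label{u0-bounds}
|\partial^Iu_0|\le C_I\varrho^{\alpha-|I|},\qquad D^2u_0\ge C^{-1}\varrho^{\alpha-2}\,\mathrm{Id}.
\end{equation}
\end{lem}

\begin{proof}
By the first two equations of \eqref{system}, $q$, $\dot q$ and $\ddot q$ are bounded. Hence $U^{(i)}=O(r^{\alpha-i})$ at infinity for $i\le4$, and both $U''$ and $U'/r$ are comparable to $r^{\alpha-2}$. Near a point $(x,0)$ with $x\ne0$, the function $u_0$ thus has four bounded space derivatives and a uniformly positive Hessian. By the equation, its time derivative is bounded too. Proposition~\ref{regularity} gives smoothness up to $t=0$, and \eqref{u0-bounds} follows by homogeneity.
\end{proof}

Let $\cP_0$ be the linearization of $\partial_t-\cG_0$ at $u_0$. It is parabolic, with smooth coefficients on $\Omega$, and $\varrho^\ell\cP_0$ commutes with the dilations $(x,t)\mapsto(Lx,L^\ell t)$. For $\kappa\in\R$ we define spaces $\cY_\kappa$ and $\cX_\kappa$ by the norms
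\begin{gather*}
\|f\|_{\cY_\kappa}^p=\int_\Omega|\varrho^{\ell-\kappa}f|^p\,\frac{dx\,dt}{\varrho^{m+\ell}},\\
\|v\|_{\cX_\kappa}=\|v_t\|_{\cY_\kappa}+\sum_{|I|\le4}\|\varrho^{|I|-\ell}\partial^Iv\|_{\cY_\kappa}.
\end{gather*}
The quotient $\cQ$ of $\Omega$ by the dilation with $L=2$ is a compact manifold with boundary $\{t=0\}$. It carries the measure $\varrho^{-m-\ell}dx\,dt$. For $\zeta\in\mathbb C$ consider
\[
\cL(\zeta)=\varrho^{\ell-\zeta}\,\cP_0\,\varrho^{\zeta}:W^{4,1}_p(\cQ)\to L^p(\cQ).
\]
No boundary condition is imposed, since $t=0$ is a final time.

\begin{lem}\label{floquet}
The operator $\cL(\zeta)$ is invertible whenever $\re\zeta$ lies outside a certain closed discrete subset of $\R$.
\end{lem}

\begin{proof}
Cover $\cQ$ by finitely many cylinders. Take a partition of unity $\chi_i$ and cutoffs $\chi_i'$, equal to $1$ near the support of $\chi_i$, all supported away from the parabolic boundaries. Let $G_i$ be the local solution operators given by Proposition~\ref{Lp}. The commutators of $\cL(\zeta)$ with cutoffs contain at most three space derivatives and no time derivative, so they are compact. Hence $\sum\chi_i'G_i\chi_i$ is a two-sided parametrix, and $\cL(\zeta)$ is a holomorphic family of Fredholm operators.

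The operators $\cL(\zeta)$ and $\cL(\zeta+2\pi\mathrm i/\log2)$ are conjugate. By the analytic Fredholm theorem, it therefore suffices to find one $\zeta$ for which $\cL(\zeta)$ is invertible.

Let $N$ be large and $\epsilon$ small. Put $\Lambda=|t|+\epsilon\varrho^\ell$ and $\psi=\varrho^\ell/\Lambda$. Then $\psi$ is a smooth function on $\cQ$ with $\frac12\le\psi\le1/\epsilon$, and $\Lambda_t\le-\frac12$. The operator $\cL=\varrho^\ell\Lambda^N\cP_0\Lambda^{-N}$ is conjugate to $\cL(-N\ell)$. With $\nabla^I=\varrho^{|I|}\partial^I$, it has the form
\[
\cL=\varrho^\ell\cP_0+N|\Lambda_t|\psi+\sum_{|I|\le3}b_I\nabla^I .
\]
For $|I|\geq1$ we have $|\nabla^I\Lambda|/\Lambda\le C\epsilon\psi\le C$. It follows that
\[
|b_I|+|\nabla b_I|\le C_N\epsilon\psi,\qquad|\nabla\psi|\le C\psi ,
\]
with constants independent of $\epsilon$.

Let $v$ be smooth and real on $\cQ$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|v\|_2^2=\sum_{|I|\le2}\|\nabla^Iv\|^2$. Integrating the term $vv_t$ by parts leaves a nonnegative boundary term at $t=0$. Together with G{\aa}rding's inequality on time slices, this gives
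\[
\langle\varrho^\ell\cP_0v,v\rangle\ge c_1\|v\|_2^2-C\|v\|^2,\qquad c_1>0 .
\]
Integrating once by parts in the third-order terms, we obtain
\[
\sum_{|I|\le3}|\langle b_I\nabla^Iv,v\rangle|
\le\frac{c_1}4\|v\|_2^2+C_N\bigl(\|\epsilon\psi v\|^2+\|\epsilon\psi\nabla v\|^2\bigr).
\]
A further integration by parts gives $\|\epsilon\psi\nabla v\|^2\le C\|\epsilon\psi v\|\,\|v\|_2$. Since $(\epsilon\psi)^2\le\epsilon\psi$, we conclude that
\[
\langle\cL v,v\rangle\ge\int_{\cQ}\Bigl(\frac N2\psi-C-C_N\epsilon\psi\Bigr)v^2\ge\|v\|^2,
\]
if first $N$ is large and then $\epsilon$ is small.

Elements of the kernel of $\cL$ are smooth, so they vanish. Suppose that $v\in L^{p'}(\cQ)$ annihilates the range. Its extension by zero solves the adjoint equation across $t=0$, for any smooth extension of the coefficients. By Proposition~\ref{Lp} with time reversed, $v$ is smooth. Then $\langle\cL v,v\rangle=0$, so $v=0$. Thus $\cL$ is invertible.
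\end{proof}

\begin{prop}\label{inverse}
There is $\kappa\in(\alpha,2\alpha)$ such that $\cP_0:\cX_\kappa\to\cY_\kappa$ has a bounded right inverse $\mathcal R_0$, which commutes with $O(m)$.
\end{prop}

\begin{proof}
Choose $\kappa\in(\alpha,2\alpha)$ and $\epsilon>0$ so that $\cL(\zeta)$ is invertible for $|\re\zeta-\kappa|\le\epsilon$. Let $\Omega_i=\{2^i\le\varrho<2^{i+1}\}$, and suppose first that $f$ is supported in $\Omega_0$. Let $f_\zeta$ be the function on $\cQ$ that equals $\varrho^{\ell-\zeta}f$ on $\Omega_0$. Then $v_\zeta=\varrho^\zeta\cL(\zeta)^{-1}f_\zeta$ is holomorphic in $\zeta$, has period $2\pi\mathrm i/\log2$, and satisfies
\[
\cP_0v_\zeta=\sum_{i\in\mathbb Z}2^{i(\zeta-\ell)}f(2^{-i}x,2^{-i\ell}t).
\]
So the mean $v$ of $v_\zeta$ over one period of the line $\re\zeta=\kappa$ solves $\cP_0v=f$. By Cauchy's theorem, $v$ is also the mean over each of the lines $\re\zeta=\kappa\pm\epsilon$. Hence
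\[
\|v\|_{\cX_\kappa(\Omega_i)}\le C\,2^{-\epsilon|i|}\|f\|_{\cY_\kappa}.
\]
For general $f$, decompose $f$ along the sets $\Omega_i$, dilate, and add the solutions. Young's inequality for sequences gives the bound. The construction preserves real functions and commutes with $O(m)$.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{sec:proof}
We first build an approximate solution. Let $r_1>0$ be small. Since $\alpha>2$, there is a radial function $u_*$ on the unit ball of $\R^m$, smooth and with $D^2u_*>0$ away from the origin, such that
\[
u_*=C_0|x|^\alpha\quad\text{near }0,\qquad u_*=1-\sqrt{1-|x|^2}\quad\text{for }|x|\ge r_1 .
\]
To obtain it, join the two derivatives by a function of $r$ with positive derivative and the correct integral.

Let $\chi_*$ be a radial cutoff, equal to $1$ near $0$ and supported where $u_*=C_0|x|^\alpha$. Put
\[
\bar u=\chi_*u_0+(1-\chi_*)u_*,\qquad -t_0\le t\le0 .
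\]
By Lemma~\ref{u0-smooth}, $D^2\bar u>0$ except at $(x,t)=(0,0)$ if $t_0$ is small. Define $\bar X:S^n\times[-t_0,0]\to\R^{n+1}$ by
\[
\bar X\bigl(x,\sqrt{1-|x|^2}\,\omega,t\bigr)=\bigl(x,(1-\bar u(x,t))\,\omega\bigr).
\]
This map is the identity for $|x|\ge r_1$. It is $C^1$-close to the identity if $r_1$ and $t_0$ are small. Away from $S\times\{0\}$, where $S=\{0\}\times S^k$, it is smooth and uniformly convex.

Fix a smooth $G$-equivariant inward transversal field $\mathbf m$ on $S^n$ that equals $(0,-\omega)$ for $|x|\le r_1$. For a $G$-invariant function $v$, put $X=\bar X+v\,\mathbf m$ and
\[
\cF(v)=\frac{\langle X_t+n(n+1)\cH\cN,\mathbf n\rangle}{\langle\mathbf m,\mathbf n\rangle}.
\]
The equation $\cF(v)=0$ says that the hypersurfaces move by the flow. It is quasilinear and parabolic. Near $S$ we have
\[
\cF(v)=u_t-\cG_1[u],\qquad u=\bar u+v .
\]

Let $\kappa$ be given by Proposition~\ref{inverse}. Let $\cX$ and $\cY$ be the spaces of $G$-invariant functions on $S^n\times(-t_0,0)$ with the following norms. Near $S\times\{0\}$ they are those of $\cX_\kappa$ and $\cY_\kappa$, and elsewhere they are those of $W^{4,1}_p$ and $L^p$. We extend $\varrho$ as a positive function outside a neighborhood of $S\times\{0\}$.

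\begin{lem}\label{nonlinear}
The map $\cF$ is $C^1$ from a neighborhood of $0$ in $\cX$ to $\cY$. For $v$ in this neighborhood, $X(\cdot,t)$ is uniformly convex for each $t<0$. Near $S\times\{0\}$, the coefficient of $\partial^I$ in $D\cF(0)-\cP_0$ is $O(\varrho^{\alpha+|I|-\ell})$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{regularity} on cylinders of radius comparable to $\varrho$ and height comparable to $\varrho^\ell$, rescaled to unit size. This gives
\begin{equation}\label{embed}
|\partial^Iv|\le C\|v\|_{\cX}\,\varrho^{\kappa-|I|},\qquad|I|\le3 .
\end{equation}
As $\kappa>\alpha$, uniform convexity for small $v$ follows from \eqref{u0-bounds}.

Consider a region where $\varrho$ is comparable to a small number $L$, and write $v(x,t)=L^\kappa\tilde v(x/L,t/L^\ell)$. By \eqref{scaling},
\[
L^{\ell-\alpha}\cF(v)(Lx,L^\ell t)=(\partial_t-\cG_{L^\alpha})\bigl[u_0+L^{\kappa-\alpha}\tilde v\bigr](x,t).
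\]
The operator $\cG_\tau$ is affine in the fourth derivatives. Its coefficients are smooth in $\tau$ and in the lower derivatives. Since $(\partial_t-\cG_0)[u_0]=0$, we get $|\cF(0)|\le C\varrho^{2\alpha-\ell}$, and $\cF(0)\in\cY$ because $\kappa<2\alpha$. For the same reason, the linearizations of $\cG_{L^\alpha}$ and $\cG_0$ at $u_0$ differ by $O(L^\alpha)$, which is the last assertion.

Finally, the displayed identity, \eqref{embed} and $\kappa>\alpha$ give
\[
\|D\cF(v)-D\cF(v')\|_{\cX\to\cY}\le C\|v-v'\|_{\cX}
\]
for small $v$ and $v'$. Away from $S\times\{0\}$ the same estimates hold without rescaling.
\end{proof}

\begin{prop}\label{cokernel}
The range of $\cP=D\cF(0):\cX\to\cY$ is closed and has finite codimension.
\end{prop}

\begin{proof}
Choose $G$-invariant cutoffs with $\chi_0+\chi_1=1$, and $\chi_i'$ equal to $1$ near the support of $\chi_i$. We require that $\chi_0'$ be supported in $\{\varrho<\epsilon\}$ and that $\chi_1'$ vanish near $S\times\{0\}$.

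Let $\cP_1$ be a smooth $G$-invariant uniformly parabolic operator on $S^n\times[-t_0,0]$ that agrees with $\cP$ on the support of $\chi_1'$. It is obtained by patching $\cP$ with $\partial_t+\Delta^2$. Let $\mathcal R_1$ be its inverse from Proposition~\ref{Lp}, and put
\[
\mathcal R=\chi_0'\mathcal R_0\chi_0+\chi_1'\mathcal R_1\chi_1:\cY\to\cX .
\]
Then
\[
\cP\mathcal R=\mathrm{Id}+\chi_0'(\cP-\cP_0)\mathcal R_0\chi_0
+[\cP,\chi_0']\mathcal R_0\chi_0+[\cP,\chi_1']\mathcal R_1\chi_1 .
\]
By Lemma~\ref{nonlinear}, the second term has norm $O(\epsilon^\alpha)$. The commutators are of lower order and are supported away from $S\times\{0\}$, so the last two terms are compact. Hence $\cP\mathcal R$ is Fredholm for small $\epsilon$, and its range is contained in that of $\cP$.
\end{proof}

The cokernel does no harm, because we only need to solve the equation near $t=0$.

\begin{prop}\label{exact}
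There are arbitrarily small $v\in\cX$ such that $\cF(v)=0$ on $S^n\times(-t_1,0)$ for some $t_1>0$.
\end{prop}

\begin{proof}
Let $\cY_0\subset\cY$ be the subspace of functions that vanish for all $t$ sufficiently close to $0$. It is dense, since $p<\infty$. By Proposition~\ref{cokernel}, there is a finite-dimensional space $\mathcal E\subset\cY_0$ with $\cP\cX+\mathcal E=\cY$.

The $C^1$ map $(v,f)\mapsto\cF(v)+f$ from $\cX\times\mathcal E$ to $\cY$ then has a surjective derivative at $0$. By Graves' theorem \cite{Gra50}, it sends every neighborhood of $0$ onto a neighborhood of $\cF(0)$. The latter contains an element of $\cY_0$. For a preimage $(v,f)$ of this element we have $\cF(v)\in\cY_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $v$ be as in Proposition~\ref{exact}. By Proposition~\ref{regularity}, $X=\bar X+v\,\mathbf m$ is smooth on $S^n\times(-t_1,0]$ except on $S\times\{0\}$. For $t<0$ the hypersurfaces $X(S^n,t)$ are closed, uniformly convex and $C^1$-close to the unit sphere. They are origin-symmetric because $-\mathrm{Id}\in G$. They have the correct normal velocity, so they solve \eqref{main-flow} after a reparametrization.

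Near $S\times\{0\}$, consider the rescalings $L^{-\alpha}u(Lx,L^\ell t)$ of $u=u_0+v$. They solve $\tilde u_t=\cG_{L^\alpha}[\tilde u]$. Since $\kappa>\alpha$, they converge to $u_0$ locally in $W^{4,1}_p$ on $\Omega$ as $L\to0$. By Proposition~\ref{regularity} the convergence is smooth on compact subsets of $\Omega$. In particular $u$ satisfies the bounds \eqref{u0-bounds}, and $|u_t|\le C\varrho^{\alpha-\ell}$.

Since $m\theta(\alpha-2)=\alpha-\ell/2$, the function $\phi$ is comparable to $\varrho^{\alpha-\ell/2}$. Therefore
\[
n(n+1)|\cH|=|u_t|/\phi\le C\varrho^{-\ell/2}\le C|t|^{-1/2}
\]
near $S\times\{0\}$, and $\cH$ is bounded elsewhere. On $S$, the normalization in \eqref{profile2} gives
\[
n(n+1)\,\cH=(1+o(1))\,(-\varepsilon\ell t)^{-1/2}\qquad\text{as }t\to0 .
\]

We take as $M_0$ the hypersurface at a negative time close to $0$, and translate time. By uniqueness, the flow from $M_0$ is the one just constructed. It cannot be continued past the singular time, because $\cH$ is unbounded. This proves that $T$ is finite, and it proves (i).

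As $\alpha>4$, the derivatives $\partial^Iu$ with $|I|\le4$ tend to zero at $S\times\{0\}$. So $X$ converges in $C^4$ as the singular time is approached. The limit is uniformly convex away from $S$, and $D^2u=0$ on $S$. This proves (ii).
\end{proof}

We end with three comments on the scope of the argument.

\begin{rem}
If $m=n$, then \eqref{chart} consists of ordinary graphs, and Sections~\ref{sec:linear} and~\ref{sec:proof} need no symmetry. Let $M$ be any smooth closed uniformly convex hypersurface. After an equi-affine map, it is near a given point the graph of $\frac12|x|^2+O(|x|^3)$. We can cut off the cubic term in a small ball and then insert $C_0|x|^\alpha$ as above. Hence, for $15\le n\le31$, the initial hypersurfaces that become singular in finite time are $C^1$-dense among all smooth closed uniformly convex ones.
\end{rem}

\begin{rem}
On the hypersurface \eqref{chart}, the affine support function is $\sigma=(1-u+x\cdot Du)/\phi$. Replacing $-\cH\cN$ by $\sigma^{-1}(1-\sigma\cH)\cN$ adds a constant multiple of $\phi^2/(1-u+x\cdot Du)$ to $\cG_1[u]$. Under \eqref{scaling} this term gains the factor $L^\alpha$, like the last term of $\cG_\tau$. So Theorem~\ref{A} holds, with the same proof, for this centro-equiaffine flow, for which centered ellipsoids are stationary. The velocity $(1-\sigma\cH)\cN$ of \cite{JPZ26} leads to a different model equation, which we have not treated.
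\end{rem}

\begin{rem}
The assumption $n\ge15$ enters only through Lemma~\ref{eigen} and Proposition~\ref{converge}. For $m=n$ and $7\le n\le14$, the formulas for $A_0$ and $A_1$ show that the conclusion of Lemma~\ref{eigen} still holds. In these dimensions Theorem~\ref{A} would therefore follow from the convergence to $\bx_*$ of the single orbit of \eqref{translator} described by \eqref{start}. We have not proved this convergence.
\end{rem}

\end{document}
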